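\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\jt}{\langle \tau\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{A short proof of the low-energy resolvent estimates for slowly decaying attractive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

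\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We give a short proof of the results of Ito and Tagawa on the Schr\"odinger operator with a slowly decaying attractive potential. Rellich's theorem and the uniform low-energy resolvent bounds both follow from one a priori estimate, obtained by differentiating a spherical energy with an explicit weight. No super-exponential decay, unique continuation theorem or compactness argument is needed. A second weight in the same identity gives the radiation condition bounds, and with them the limiting absorption principle and Sommerfeld's uniqueness theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the resolvent, near the energy $0$, of the operator
\[
H=-\tfrac12\Delta+V+q\quad\text{on }L^2(\mathbb R^d),\ \ d\ge1 .
\]
Here $V$ is radial and negative and decays more slowly than $|x|^{-2}$, while $q$ is a short-range perturbation with no symmetry or regularity.

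The low-energy theory of such operators goes back to Yafaev \cite{Y}, Nakamura \cite{N} and Fournais--Skibsted \cite{FS}. Skibsted \cite{S1,S2} obtained Besov space bounds and radiation conditions, also for non-radial $V$. His proof of the bounds in \cite{S1} combines Mourre theory, a pseudodifferential calculus and the absence of eigenvalues. Ito--Tagawa \cite{IT} then gave a proof for radial $V\in C^2$ by the commutator method of Ito--Skibsted \cite{IS}. It is the closest work to this one, and the simplest proof we know of. In it, one commutator estimate shows that generalized eigenfunctions decay super-exponentially, a second shows that they vanish near infinity, and unique continuation completes Rellich's theorem. A third estimate bounds the resolvent up to a local error, which is removed by compactness and contradiction.

We replace all of these steps by a single inequality, Proposition~\ref{prop:main}, which has no local error term. Rellich's theorem is the case in which its right-hand side vanishes, and the resolvent bounds follow from it by the Cauchy--Schwarz inequality. We then prove the remaining main results of \cite{IT}, with a possibly larger range of exponents. The high-energy appendix of \cite{IT} is a separate matter and is not treated. No result of the papers above is used in the proofs.

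The type of argument is classical. Spherical energies with power weights are due to Kato \cite{K}. Their use in quantitative resolvent bounds was developed by Cardoso--Vodev \cite{CV} and Rodnianski--Tao \cite{RT}, and we take from Datchev \cite{D} the idea of one global Carleman weight that stays bounded at infinity. See \cite{LLST} for spherical energies with repulsive potentials, and \cite{PV} for Besov-type bounds by multipliers. Radiation conditions defined by an approximate solution of a Riccati equation appear in Mochizuki--Uchiyama \cite{MU}. The deduction of the corollaries in Section~\ref{sec:appl} follows the plan of \cite{IS,IT}. Our contribution is the choice of weights in \eqref{eq:choice1} and \eqref{eq:choice2}, which works in every dimension and uniformly down to the energy $0$.

\subsection{Basic settings}

\subsubsection{The potential}

We write $r=|x|$, $\jr=(1+r^2)^{1/2}$ and $p_r=-\ii\partial_r$. The angular part of the gradient is $\nabla^\perp=\nabla-r^{-1}x\partial_r$. The following hypothesis is that of \cite{IT}, and it is in force throughout.

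\begin{assumption}\label{ass}
The functions $V\in C^2(\mathbb R^d)$ and $q\in L^\infty(\mathbb R^d)$ are real, and $V$ is radial. For some $0<\nu<\nu'\le2$, $\epsilon\in(0,2)$ and $c,C>0$ they satisfy
\begin{gather*}
|\partial^\alpha V|\le C\jr^{-\nu-|\alpha|}\ \ (|\alpha|\le2),\qquad
V\le-c\jr^{-\nu},\qquad r\partial_rV\le-(2-\epsilon)V,\\
|q|\le C\jr^{-1-\nu'/2}.
\end{gather*}
\end{assumption}

Thus $H$ is self-adjoint with domain $H^2(\mathbb R^d)$. We put $R(z)=(H-z)^{-1}$, and $\|\cdot\|$ is the norm of $L^2(\mathbb R^d)$.

\subsubsection{Agmon--H\"ormander spaces}

For $\lambda\in\mathbb R$ let $\lambda_+=\max\{\lambda,0\}$. The classical speed and the \emph{effective time} are
\[
a=a(\lambda,r)=(2\lambda_+-2V(r))^{1/2},\qquad
\tau=\tau(\lambda,r)=\int_0^ra(\lambda,s)^{-1}\dd s .
\]
Let $1_n$ be the characteristic function of $\Omega_n$, where $\Omega_1=\{\tau<2\}$ and $\Omega_n=\{2^{n-1}\le\tau<2^n\}$ for $n\ge2$. The spaces $\cB=\cB(\lambda)$ and $\cB^*=\cB^*(\lambda)$ are defined by the norms
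\[
\|\psi\|_{\cB}=\sum_{n\ge1}2^{n/2}\|1_n\psi\|,\qquad
\|\phi\|_{\cB^*}=\sup_{n\ge1}2^{-n/2}\|1_n\phi\|,
\]
and $\cB_0^*=\cB^*_0(\lambda)$ consists of the $\phi\in\cB^*$ with $2^{-n/2}\|1_n\phi\|\to0$. With $L^2_{s,\lambda}=\jt^{-s}L^2$ and $s>1/2$ we have, uniformly in $\lambda$, the continuous embeddings
\[
L^2_{s,\lambda}\subset\cB\subset L^2_{1/2,\lambda},\qquad
L^2_{-1/2,\lambda}\subset\cB_0^*\subset\cB^*\subset L^2_{-s,\lambda}.
\]

\subsection{Main results}

\subsubsection{Rellich's theorem}

\begin{theorem}\label{thm:rellich}
Let $\lambda\ge0$. The only distributional solution $\phi\in\cB_0^*(\lambda)$ of $(H-\lambda)\phi=0$ is $\phi=0$. In particular, $H$ has no eigenvalue in $[0,\infty)$.
\end{theorem}

\subsubsection{LAP bounds}

Fix any $\rho>0$ and $\omega\in(0,\pi)$, and let
\[
\Gamma_\pm=\{z\in\mathbb C;\ 0<|z|<\rho,\ 0<\pm\arg z<\omega\}.
\]
For $z\in\Gamma_\pm$ we write $z=\lambda\pm\ii\mu$, and $a$, $\tau$, $\cB$, $\cB^*$ refer to $\lambda=\Re z$. The bounds of the limiting absorption principle (LAP) are as follows.

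\begin{theorem}\label{thm:lap}
There is $C>0$ such that, for all $z\in\Gamma_\pm$ and $\psi\in\cB$, the function $\phi=R(z)\psi$ satisfies
\[
\cN(\phi):=\|\phi\|_{\cB^*}+\|a^{-1}p_r\phi\|_{\cB^*}+\|\jt^{-1/2}a^{-1}\nabla^\perp\phi\|\le C\|\psi\|_{\cB}.
\]
In particular, $\sigma_{\mathrm{sc}}(H)\cap[0,\infty)=\emptyset$.
\end{theorem}

\begin{remark}
In \cite{IT} the last term of $\cN(\phi)$ is written $\langle\phi,a^{-2}\jt^{-1}L\phi\rangle^{1/2}$ with $L=(\nabla^\perp)^*\nabla^\perp$. This is the same quantity, since $L$ commutes with radial functions.
\end{remark}

\subsubsection{Radiation condition bounds and applications}

For $z\in\Gamma_\pm\cup[0,\infty)$ we set, using the principal square root,
\[
b=b_z=\sqrt{2(z-V)}\mp\ii\frac{\partial_rV}{4(z-V)},\qquad
\beta_c=\frac{\nu'-\nu}{2+\nu}.
\]

\begin{theorem}\label{thm:rad}
For each $\beta\in[0,\beta_c)$ there is $C>0$ such that, for all $z\in\Gamma_\pm$ and $\psi\in\jt^{-\beta}\cB$, the function $\phi=R(z)\psi$ satisfies
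\begin{equation}\label{eq:rad}
\|\jt^\beta a^{-1}(p_r\mp b)\phi\|_{\cB^*}+\|\jt^{\beta-1/2}a^{-1}\nabla^\perp\phi\|\le C\|\jt^\beta\psi\|_{\cB}.
\end{equation}
\end{theorem}

\begin{remark}
The critical exponent $\beta_{c,\rho}$ of \cite{IT} is the minimum of $\beta_c$ and two further numbers. Hence the range of exponents here and below contains the one there.
\end{remark}

In the next statement $T(z)$ denotes either $R(z)$ or $a(\Re z,\cdot)^{-1}p_rR(z)$.

\begin{corollary}\label{cor:holder}
Let $s>1/2$ and $0<\gamma<\min\{s-1/2,\beta_c\}$. There is $C>0$ such that, whenever $z_1,z_2$ both lie in $\Gamma_+$ or both lie in $\Gamma_-$, and $\lambda_1=\Re z_1\le\Re z_2$,
\[
\|T(z_1)-T(z_2)\|_{L^2_{s,\lambda_1}\to L^2_{-s,\lambda_1}}\le C|z_1-z_2|^\gamma .
\]
For $\lambda\in[0,\rho)$ the limits $T(\lambda\pm\ii0)$ of $T(z)$ as $\Gamma_\pm\ni z\to\lambda$ exist in the norm of operators $L^2_{s,\lambda}\to L^2_{-s,\lambda}$. They extend to bounded operators $\cB(\lambda)\to\cB^*(\lambda)$.
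\end{corollary}

\begin{corollary}\label{cor:real}
The bound \eqref{eq:rad} also holds for $\phi=R(\lambda\pm\ii0)\psi$ and $b=b_\lambda$, uniformly in $\lambda\in[0,\rho)$.
\end{corollary}

\begin{corollary}\label{cor:somm}
Let $\lambda\ge0$, $\beta\in[0,\beta_c)$, $\psi\in\jt^{-\beta}\cB$ and $\phi\in L^2_{\mathrm{loc}}$. Then $\phi=R(\lambda\pm\ii0)\psi$ is equivalent to the following pair of conditions:
\begin{itemize}
\item[(i)] $(H-\lambda)\phi=\psi$ as distributions;
\item[(ii)] $\phi\in\jt^\beta\cB^*$ and $a^{-1}(p_r\mp b_\lambda)\phi\in\jt^{-\beta}\cB_0^*$.
\end{itemize}
\end{corollary}

Section~\ref{sec:energy} contains the energy identity and some elementary bounds. Theorems~\ref{thm:rellich} and \ref{thm:lap} are proved in Sections~\ref{sec:rellich} and \ref{sec:lap}. Section~\ref{sec:rad} contains the proofs of Theorem~\ref{thm:rad} and of the corollaries.

\section{Spherical energy}\label{sec:energy}

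Complex conjugation exchanges the two signs, so we treat only the upper one. We always have $|\lambda|\le\rho$. The constants in $\lesssim$ and $\asymp$ may depend on $d,V,q,\rho,\omega$ and on the exponents $\beta,\gamma,s$, but not on $\lambda,z,\phi,\psi$. A prime on a function denotes the derivative $r\partial_r=\partial_t$, where $t=\log r$.

\subsection{Effective time and the virial condition}

Set
\[
g=ra,\qquad k=g'/g=1-a^{-2}V',\qquad \delta=\tfrac12(\nu'-\nu)\in(0,1-\tfrac\nu2].
\]
A classical orbit of energy $\lambda\ge0$ and angular momentum $J$ in the potential $V$ obeys $(x\cdot p)^2=g^2-J^2$. The last condition on $V$ in Assumption~\ref{ass} makes $g$ increasing, so an outgoing orbit never turns back. That condition enters the proofs only through \eqref{eq:k}.

\begin{lemma}\label{lem:basic}
We have
\begin{gather}
\epsilon/2\le k\lesssim1,\qquad |k'|\lesssim1,\label{eq:k}\\
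a^2\asymp\lambda_++\jr^{-\nu},\quad |\nabla a|\lesssim a/\jr,\quad
\tau\asymp r/a,\quad a^{-2}\lesssim\jt\asymp\jr/a,\label{eq:a}\\
r^2|q|\lesssim g\jr^{-\delta},\qquad (a\jr)^{-1}\lesssim\jr^{-\delta}\lesssim\jt^{-\beta_c}.\label{eq:q}
\end{gather}
\end{lemma}

\begin{proof}
We have $V'\le(1-\epsilon/2)(-2V)\le(1-\epsilon/2)a^2$, so $k\ge\epsilon/2$. Next, $a(\lambda,s)\gtrsim a(\lambda,r)$ for $s\le r$, and the two are comparable for $r/2\le s\le r$. This gives $\tau\asymp r/a$. The rest is read off from Assumption~\ref{ass}, using $\jr^{-\nu/2}\lesssim a\lesssim1$ and $\delta=(1+\nu/2)\beta_c$.
\end{proof}

Since $\tau'/\tau\asymp1$, each shell $\Omega_n$ with $n\ge2$ has length $\asymp1$ in the variable $t$. Let $\chi(s)=\min\{1,(2-s)_+\}$, and put $\chi_N=\chi(\tau/N)$ for $N\ge1$. Then
\begin{equation}\label{eq:cutoff}
\partial_r\chi_N=-(Na)^{-1}1_{\{N<\tau<2N\}},\qquad|\nabla\chi_N|\lesssim\jr^{-1}.
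\end{equation}

\subsection{A local elliptic estimate}

We need the usual Caccioppoli inequality. Recall that an $L^2_{\mathrm{loc}}$ solution of $(H-z)\phi=\psi\in L^2_{\mathrm{loc}}$ belongs to $H^2_{\mathrm{loc}}$.

\begin{lemma}\label{lem:cacc}
Let $z=\lambda+\ii\mu$ with $\mu\ge0$, let $\phi\in H^2_{\mathrm{loc}}$ and $\psi=(H-z)\phi$. For any real Lipschitz function $\eta$ of compact support,
\begin{equation}\label{eq:cacc}
\|\eta\nabla\phi\|^2+\mu\|\eta\phi\|^2\lesssim\int(a^2\eta^2+|\nabla\eta|^2)|\phi|^2\dd x+\int\eta^2|\phi\psi|\dd x .
\end{equation}
In particular, uniformly in $N\ge1$,
\begin{equation}\label{eq:cacc2}
\|\chi_Na^{-1}\nabla\phi\|^2+\mu\|\chi_Na^{-1}\phi\|^2\lesssim\int_{\tau<2N}|\phi|^2\dd x+\|\chi_Na^{-1}\phi\|\|\chi_Na^{-1}\psi\| .
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\int\eta^2\bar\phi\psi\dd x=\int\bigl(\tfrac12\eta^2|\nabla\phi|^2+\eta\bar\phi\,\nabla\eta\cdot\nabla\phi+(V+q-z)\eta^2|\phi|^2\bigr)\dd x .
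\]
Subtract the imaginary part from the real part, and use $\lambda-V-q\lesssim a^2$ and the Cauchy--Schwarz inequality. This proves \eqref{eq:cacc}. For \eqref{eq:cacc2} take $\eta=\chi_Na^{-1}$, for which $|\nabla\eta|\lesssim(a\jr)^{-1}\lesssim1$.
\end{proof}

\subsection{The energy identity}

Let $\phi\in H^2_{\mathrm{loc}}$ and $\psi=(H-z)\phi$. We regard
\[
v=r^{(d-2)/2}\phi,\qquad f=-2r^{(d+2)/2}\psi
\]
as functions of $t\in\mathbb R$ with values in $L^2(\mathbb S^{d-1})$, whose norm and inner product carry the subscript $\Sp$. The equation becomes
\begin{equation}\label{eq:ode}
v''=Mv-2r^2(z-V-q)v+f,\qquad M=-\Delta_{\mathbb S^{d-1}}+\tfrac14(d-2)^2\ge0 .
\end{equation}
For $d=1$ the sphere consists of two points and its Laplacian is $0$.

Let $m$, $n$ and $\Theta$ be locally Lipschitz functions of $t$, with $m$ complex, $n$ real and $\Theta$ positive. We define $w=v'+mv$ and the \emph{spherical energy}
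\[
F=\Theta\bigl(\|w\|_\Sp^2+n\|v\|_\Sp^2-\|M^{1/2}v\|_\Sp^2\bigr).
\]
To return to $\phi$, put $D=\partial_r+r^{-1}(\frac{d-2}2+m)$. Then $w=r^{d/2}D\phi$ and
\begin{equation}\label{eq:dict}
\begin{gathered}
\|v\|_\Sp^2\dd t=r^{-2}|\phi|^2\dd x,\qquad
\|w\|_\Sp^2\dd t=|D\phi|^2\dd x,\qquad
\|f\|_\Sp^2\dd t=4r^2|\psi|^2\dd x,\\
\|M^{1/2}v\|_\Sp^2\dd t=\bigl(|\nabla^\perp\phi|^2+\tfrac14(d-2)^2r^{-2}|\phi|^2\bigr)\dd x .
\end{gathered}
\end{equation}
In formulas of this kind, integration over the sphere is understood on the right.

\begin{lemma}\label{lem:identity}
The function $F$ is locally absolutely continuous, and
\begin{equation}\label{eq:identity}
\Theta^{-1}F'=\sigma_+\|w\|_\Sp^2+\sigma_-\|M^{1/2}v\|_\Sp^2+(n'-\sigma_-n)\|v\|_\Sp^2+2\Re\langle w,ev+f\rangle_\Sp,
\end{equation}
where
\[
\sigma_\pm=2\Re m\pm\Theta'/\Theta,\qquad e=n+m'-m^2-2r^2(z-V-q).
\]
\end{lemma}

\begin{proof}
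The functions $v$, $w$ and $M^{1/2}v$ lie in $H^1_{\mathrm{loc}}(\mathbb R;L^2(\mathbb S^{d-1}))$. By \eqref{eq:ode},
\[
v'=w-mv,\qquad w'=mw+Mv+(e-n)v+f .
\]
Insert these into the derivative of $F$. The terms $2\Re\langle w,Mv\rangle_\Sp$ cancel, and so do the terms $2n\Re\langle w,v\rangle_\Sp$. What remains is \eqref{eq:identity}.
\end{proof}

\section{Rellich's theorem}\label{sec:rellich}

\subsection{Main proposition}

The following a priori estimate is the core of the paper.

\begin{proposition}\label{prop:main}
Let $\lambda\in[0,\rho]$, and let $\phi\in H^2_{\mathrm{loc}}$ satisfy $\phi,\,a^{-1}\partial_r\phi\in\cB_0^*$. Then
\[
\cN(\phi)^2\lesssim I:=\int\bigl(|\phi|+a^{-1}|\partial_r\phi|\bigr)\,|(H-\lambda)\phi|\dd x .
\]
\end{proposition}

The weight in the proof interpolates between two choices. Near the origin we take $m=K$ and $\Theta$ proportional to $r^{2K}$, where a large constant $K$ absorbs $q$. At infinity we take $m=k/2$ and $\Theta=1/g$, for which $F$ is almost conserved along radial WKB solutions.

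\begin{proof}
We may assume $I<\infty$. Let $K,r_1\ge1$ be constants, to be fixed in Step~1, and let $\theta=\min\{1,(r_1/r)^\delta\}$. We use Lemma~\ref{lem:identity} with $z=\lambda$ and
\begin{equation}\label{eq:choice1}
m=K\theta+\tfrac12k(1-\theta),\quad n=g^2+m^2,\quad
\Theta=g^{-1}\exp\Bigl(-\int_t^\infty(2K+k)\theta\dd t\Bigr).
\end{equation}
Then $\Theta'/\Theta=2K\theta-k(1-\theta)$ and $2r^2(z-V)=g^2$. The coefficients in \eqref{eq:identity} are therefore
\[
\sigma_+=4K\theta,\quad\sigma_-=2k(1-\theta),\quad
n'-\sigma_-n=2k\theta g^2+e_0,\quad e=m'+2r^2q,
\]
where $e_0=2mm'-2k(1-\theta)m^2$.

\smallskip
\noindent\textit{Step 1: Choice of $K$ and $r_1$.}
By \eqref{eq:q} we have $2r^2|q|\le C_0\theta g$, with $C_0$ independent of $K$ and $r_1$. Fix
\[
K=1+(C_0+1)^2/\epsilon .
\]
The functions $m'$ and $e_0$ vanish for $r<r_1$. For $r>r_1$ they are bounded independently of $r_1$, by \eqref{eq:k}. On the other hand, for $r>r_1$,
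\[
g\ge\theta g\gtrsim r^{1-\nu/2}(r_1/r)^\delta\ge r_1^{1-\nu/2}.
\]
So we can fix $r_1$, independently of $\lambda$, such that $|m'|\le\theta g$ and $|e_0|\le\frac\epsilon4\theta g^2$ for almost all $t$. Then $|e|\le(C_0+1)\theta g$, whence
\[
2|\langle w,ev\rangle_\Sp|\le4(K-1)\theta\|w\|_\Sp^2+\tfrac\epsilon4\theta g^2\|v\|_\Sp^2 .
\]
Since $2k\ge\epsilon$, the identity \eqref{eq:identity} now gives
\begin{equation}\label{eq:mono}
F'\ge\tfrac\epsilon2P-2\Theta|\langle w,f\rangle_\Sp|\quad\text{on all of }\mathbb R,
\end{equation}
where
\[
P=\theta G+(1-\theta)\Theta\|M^{1/2}v\|_\Sp^2,\qquad
G=\Theta\bigl(\|w\|_\Sp^2+g^2\|v\|_\Sp^2\bigr).
\]

\smallskip
\noindent\textit{Step 2: Integration.}
As $\theta$ is integrable at $t=+\infty$, we have
\[
\Theta\asymp r^{2K}\ \ \text{for }r\le1,\qquad
\Theta\asymp g^{-1}\asymp\tau^{-1}a^{-2}\ \ \text{for }r\ge1 .
\]
In particular $\Theta\lesssim1$ and $r\Theta\lesssim a^{-1}$. Since $m$ is bounded,
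\[
\int\Theta|\langle w,f\rangle_\Sp|\dd t\le2\int r\Theta|D\phi||\psi|\dd x\lesssim I .
\]
For $r\ge1$ we have $r^{-1}\lesssim a$, so \eqref{eq:dict} gives
\begin{equation}\label{eq:G}
F\lesssim G,\qquad G\dd t\asymp\tau^{-1}\bigl(|\phi|^2+a^{-2}|\partial_r\phi|^2\bigr)\dd x\qquad(r\ge1).
\end{equation}
By hypothesis, the integral of $G$ over the $n$-th shell tends to $0$ as $n\to\infty$. Hence $\liminf_{t\to+\infty}F\le0$. Also $F$ is integrable at $t=-\infty$, by \eqref{eq:dict} and $K\ge1$, so it tends to $0$ along a sequence $t\to-\infty$. Integrating \eqref{eq:mono} over $\mathbb R$ and over half-lines $(t,\infty)$, we obtain
\begin{equation}\label{eq:integrated}
\int_{\mathbb R}P\dd t\lesssim I,\qquad\sup_tF(t)\lesssim I .
\end{equation}

\smallskip
\noindent\textit{Step 3: The region $r\ge2r_1$.}
Here $1-\theta\ge1-2^{-\delta}$, so $\Theta\|M^{1/2}v\|_\Sp^2\lesssim P$. By \eqref{eq:dict} and \eqref{eq:integrated}, this bounds the angular term of $\cN(\phi)^2$. Moreover,
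\[
G\le F+\Theta\|M^{1/2}v\|_\Sp^2\lesssim I+P .
\]
Integrate this over one shell, which has bounded length in $t$. By \eqref{eq:G} and \eqref{eq:integrated}, we get the required bound for the other two terms of $\cN(\phi)^2$.

\smallskip
\noindent\textit{Step 4: The region $r\le2r_1$.}
Let $u=\chi(r/(2r_1))\phi$. By \eqref{eq:cacc},
\begin{equation}\label{eq:ball}
\|\nabla u\|^2\le C_1\int_{r<4r_1}|\phi|^2\dd x+C_1I .
\end{equation}
The bound $|u(x)|^2\le8r_1\int|\partial_1u|^2\dd x_1$ gives $\int_{r<r_0}|\phi|^2\dd x\le16r_0r_1\|\nabla u\|^2$ for $r_0\le1$. Fix $r_0>0$ so small that $16r_0r_1C_1\le1/2$. Then
\[
\int_{r<4r_1}|\phi|^2\dd x\le2\int_{r_0<r<4r_1}|\phi|^2\dd x+I\lesssim\int_{\mathbb R}P\dd t+I\lesssim I .
\]
By \eqref{eq:ball} also $\|\nabla u\|^2\lesssim I$. Since $a\asymp\jt\asymp1$ for $r\le2r_1$, this completes the proof.
\end{proof}

\subsection{Proof of Rellich's theorem}

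\begin{proof}[Proof of Theorem~\ref{thm:rellich}]
Take $\rho>\lambda$. By \eqref{eq:cacc2},
\[
\int_{\tau<N}a^{-2}|\nabla\phi|^2\dd x\lesssim\int_{\tau<2N}|\phi|^2\dd x=o(N)\quad\text{as }N\to\infty .
\]
Thus $a^{-1}\partial_r\phi\in\cB_0^*$. Proposition~\ref{prop:main} applies with $I=0$ and gives $\phi=0$.
\end{proof}

\section{LAP bounds}\label{sec:lap}

We pass to complex $z$ by moving $z-\lambda_+$ to the right-hand side of the equation. The shape of the sector ensures that
\begin{equation}\label{eq:sector}
|z-\lambda_+|\lesssim\mu\quad\text{for }z\in\Gamma_+ .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lap}]
We have $\phi\in H^2$ and $a^{-2}\lesssim\jt$. Hence $\cN(\phi)<\infty$, and $\phi$ and $a^{-1}\partial_r\phi$ belong to $L^2_{-1/2,\lambda}\subset\cB_0^*$. For the same reason $\|a^{-1}\psi\|\lesssim\|\psi\|_\cB$. Since $H$ is symmetric,
\begin{equation}\label{eq:mu}
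\mu\|\phi\|^2=|\Im\langle\phi,\psi\rangle|\le\cN(\phi)\|\psi\|_\cB .
\end{equation}
Multiply \eqref{eq:cacc2} by $\mu$, absorb the factor $\mu\|\chi_Na^{-1}\phi\|$ into the left-hand side, and let $N\to\infty$. This gives
\[
\mu\|a^{-1}\nabla\phi\|^2\lesssim\mu\|\phi\|^2+\|a^{-1}\psi\|^2 .
\]
Now apply Proposition~\ref{prop:main} at the energy $\lambda_+$, noting that $(H-\lambda_+)\phi=\psi+(z-\lambda_+)\phi$. By \eqref{eq:sector} and the last two displays,
\[
\cN(\phi)^2\lesssim\cN(\phi)\|\psi\|_\cB+\mu\|\phi\|^2+\mu\|a^{-1}\nabla\phi\|^2
\lesssim\cN(\phi)\|\psi\|_\cB+\|\psi\|_\cB^2 .
\]
Hence $\cN(\phi)\lesssim\|\psi\|_\cB$.

As $\rho$ is arbitrary, Stone's formula shows that the spectral measure of every $\psi\in C_{\mathrm c}^\infty$ has a locally bounded density on $(0,\infty)$. The negative spectrum is discrete, because $V+q$ vanishes at infinity. So there is no singular continuous spectrum.
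\end{proof}

\section{Radiation condition bounds}\label{sec:rad}

For $z\in\Gamma_+$ put $\kappa=\sqrt{2(z-V)}$, which lies in the first quadrant. As $\omega<\pi$, we have $|z-V|\gtrsim|z|+|V|$. Together with \eqref{eq:sector} this gives
\begin{equation}\label{eq:kappa}
a^2\lesssim|\kappa|^2\lesssim a^2+\mu,\qquad
|b-\kappa|+|\kappa^{-1}\partial_r\kappa|\lesssim\jr^{-1}.
\end{equation}

\subsection{Energy estimate}

For $\beta>0$ we prove slightly more than \eqref{eq:rad}.

\begin{proposition}\label{prop:rad}
Let $\beta\in(0,\beta_c)$. For $z\in\Gamma_+$, $\psi\in L^2_{\beta+1/2,\lambda}$ and $\phi=R(z)\psi$,
\[
\|\jt^{\beta-1/2}a^{-1}(p_r-b)\phi\|+\|\jt^{\beta-1/2}a^{-1}\nabla^\perp\phi\|\lesssim\|\jt^{\beta+1/2}\psi\| .
\]
\end{proposition}

\begin{proof}
By density and Fatou's lemma we may take $\psi\in C_{\mathrm c}^\infty$. Then $x_i\phi\in H^2$ for all $i$, since $x_iR(z)=R(z)x_i-R(z)\partial_iR(z)$. Theorem~\ref{thm:lap} gives the assertion on any fixed ball, so we work in $r\ge1$.

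Let $\ell=(2+\nu)/(2-\nu)$, and note that $\beta\ell<1$. We replace $\tau$ by
\[
\tilde\tau=(g^{-\ell}+\lambda_+g^{-1})^{-1},\qquad\text{which satisfies}\qquad
\tilde\tau\asymp\tau,\quad k\le\tilde\tau'/\tilde\tau\le\ell k .
\]
The second property is clear. For the first, $\tau/\tilde\tau\asymp\tau g^{-\ell}+\lambda_+a^{-2}$. Both terms are bounded by \eqref{eq:a}. The first is $\asymp1$ where $\lambda_+\le r^{-\nu}$, and the second is $\asymp1$ elsewhere.

Let $j=(r\kappa)'/(r\kappa)=1-\kappa^{-2}V'$, so that $|j|+|j'|\lesssim1$. We use Lemma~\ref{lem:identity} with
\begin{equation}\label{eq:choice2}
m=\tfrac12j-\ii r\kappa=\tfrac12-\ii rb,\qquad n=0,\qquad
\Theta=g^{-1}\tilde\tau^{2\beta}\asymp\tau^{2\beta-1}a^{-2}.
\end{equation}
A direct computation and \eqref{eq:q} give
\[
D=\ii(p_r-b)+\tfrac{d-1}{2r},\qquad
e=\tfrac12j'-\tfrac14j^2+2r^2q,\qquad|e|\lesssim g\tau^{-\beta_c}.
\]
By \eqref{eq:sector} we have $|j-k|=2|V'||z-\lambda_+|a^{-2}|\kappa|^{-2}\lesssim\mu|\kappa|^{-2}$. Also $\Im\kappa=\mu/\Re\kappa\ge\mu/|\kappa|$ and $r|\kappa|\gtrsim r^{1-\nu/2}$. Hence there is $r_2\ge1$, independent of $z$, such that
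\[
2\Re m=\Re j+2r\Im\kappa\ge k\quad\text{for }r\ge r_2 .
\]
Since $\Theta'/\Theta=-k+2\beta\tilde\tau'/\tilde\tau$, it follows that $\sigma_+\ge2\beta k$ and $\sigma_-\ge2(1-\beta\ell)k$ there. By \eqref{eq:identity}, \eqref{eq:k} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mono2}
F'\ge c\,\Theta\bigl(\|w\|_\Sp^2+\|M^{1/2}v\|_\Sp^2\bigr)-C\,\Theta\|ev+f\|_\Sp^2\qquad(r\ge r_2),
\end{equation}
with $c,C>0$ independent of $z$.

We have $\Theta\le g^{2\beta\ell-1}\lesssim r$. So $\Theta\|w\|_\Sp^2$ is integrable at $t=+\infty$, and $\liminf_{t\to+\infty}F\le0$. Integrate \eqref{eq:mono2} over $(t_0,\infty)$, and average over $r_2<\mathrm e^{t_0}<2r_2$. By Theorem~\ref{thm:lap}, the average of $-F(t_0)$ is $\lesssim\|\psi\|_\cB^2$. Using \eqref{eq:dict} and $r^2\Theta\asymp\tau^{2\beta+1}$, we obtain
\begin{align*}
&\int_{r>2r_2}\tau^{2\beta-1}a^{-2}\bigl(|D\phi|^2+|\nabla^\perp\phi|^2\bigr)\dd x\\
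&\qquad\lesssim\|\jt^{\beta+1/2}\psi\|^2+\|\jt^{\beta-\beta_c-1/2}\phi\|^2 .
\end{align*}
By \eqref{eq:q}, replacing $D$ with $p_r-b$ costs only another copy of the last term. Since $\beta<\beta_c$, that term is $\lesssim\|\phi\|_{\cB^*}^2\lesssim\|\psi\|_\cB^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rad}]
For $\beta>0$ the assertion follows from Proposition~\ref{prop:rad} and the embeddings $\cB\subset L^2_{1/2,\lambda}$ and $L^2_{-1/2,\lambda}\subset\cB^*$. For $\beta=0$ it follows from Theorem~\ref{thm:lap}, because \eqref{eq:kappa}, $a^{-2}\lesssim\jt$ and \eqref{eq:mu} give
\[
\|a^{-1}b\phi\|_{\cB^*}^2\lesssim\|\phi\|_{\cB^*}^2+\mu\|\phi\|^2\lesssim\|\psi\|_\cB^2 .\qedhere
\]
\end{proof}

\subsection{Applications}\label{sec:appl}

\subsubsection{Limiting absorption principle}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
A subscript $i=1,2$ refers to $z_i$. The symbols $a$, $\tau$, $\cB^*$ without subscript, and the norms $\|\cdot\|_{\pm s}$ of $L^2_{\pm s,\lambda_1}$, refer to $z_1$. Let $\phi_i=R(z_i)\psi_i$ with $\|\psi_i\|_s\le1$.

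We have $\tau_2\le\tau$, and
\[
\|u\|_{\cB^*(\lambda)}^2\asymp\sup_{y>0}\,\langle\tau(\lambda,y)\rangle^{-1}\int_{r<y}|u|^2\dd x .
\]
So $\|\cdot\|_{\cB^*}\lesssim\|\cdot\|_{\cB^*(\Re z_2)}$, and Theorem~\ref{thm:lap} gives
\begin{equation}\label{eq:both}
\|\phi_i\|_{\cB^*}+\|a_i^{-1}p_r\phi_i\|_{\cB^*}\lesssim1 .
\end{equation}
We may therefore assume $1\le N:=|z_1-z_2|^{-1}<\infty$. By \eqref{eq:both}, the norms $\|\cdot\|_{-s}$ of $\phi_i$ and $a_i^{-1}p_r\phi_i$ over $\{\tau>N\}$ are $\lesssim N^{1/2-s}\le N^{-\gamma}$. On the ball $\Omega=\{\tau<2N\}$ we have
\begin{equation}\label{eq:close}
0\le a_2/a-1\le N^{-1}a^{-2}\lesssim\jt/N\lesssim(\jt/N)^\gamma\lesssim1,
\end{equation}
so that $a_2\asymp a$ and $\tau_2\asymp\tau$ there.

\smallskip
\noindent\textit{Step 1: $T(z)=R(z)$.}
Put $X_i=(p_r-\kappa_i)\phi_i$ and
\[
Y=a^{-1}\bigl(|X_1\phi_2|+|\phi_1X_2|+\jr^{-1}|\phi_1\phi_2|\bigr).
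\]
Theorem~\ref{thm:rad}, \eqref{eq:kappa} and \eqref{eq:q} show that $\|1_\Omega\jt^\gamma a^{-1}X_i\|_{\cB^*}\lesssim1$. Summing over the shells, and using \eqref{eq:q}, \eqref{eq:both} and $\gamma<1$, we get $\int_\Omega Y\dd x\lesssim N^{1-\gamma}$.

Since $H$ is real,
\[
\int\psi_2\,(R(z_1)-R(z_2))\psi_1\dd x=\int(\phi_1\psi_2-\psi_1\phi_2)\dd x .
\]
Inserting $\chi_N$ on the right changes the integral by $O(N^{-\gamma})$. By Green's formula,
\begin{align*}
\int\chi_N(\phi_1\psi_2-\psi_1\phi_2)\dd x
&=(z_1-z_2)\int\chi_N\phi_1\phi_2\dd x\\
&\quad+\frac\ii2\int(\partial_r\chi_N)\bigl(\phi_1X_2-X_1\phi_2+(\kappa_2-\kappa_1)\phi_1\phi_2\bigr)\dd x .
\end{align*}
We claim that both terms are $\lesssim N^{-1}\int_\Omega Y\dd x\lesssim N^{-\gamma}$, which proves the estimate.

As $\kappa_1,\kappa_2$ lie in the first quadrant, $|\kappa_1+\kappa_2|\ge|\kappa_i|\gtrsim a$. Hence $|\kappa_2-\kappa_1|\lesssim(Na)^{-1}\lesssim\jr^{-1}$ on $\Omega$, and \eqref{eq:cutoff} settles the second term. For the first term let $h=\min\{r,1\}\chi_N/(\kappa_1+\kappa_2)$. By \eqref{eq:kappa} we have $|h|\lesssim a^{-1}$ and $|\operatorname{div}(hx/r)|\lesssim(a\jr)^{-1}$. Multiply the identity
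\[
(\kappa_1+\kappa_2)\phi_1\phi_2=p_r(\phi_1\phi_2)-X_1\phi_2-\phi_1X_2
\]
by $h$ and integrate by parts. Since $|\phi_1\phi_2|\lesssim Y$ for $r\le1$, this gives $|\int\chi_N\phi_1\phi_2\dd x|\lesssim\int_\Omega Y\dd x$, as claimed.

\smallskip
\noindent\textit{Step 2: $T(z)=a^{-1}p_rR(z)$.}
Take $\psi_1=\psi_2$ and $u=\phi_1-\phi_2$. Then $(H-z_1)u=(z_1-z_2)\phi_2$, and $\|u\|_{-s}\lesssim N^{-\gamma}$ by Step~1. Apply \eqref{eq:cacc} with $\eta=\chi_Na^{-1}\jt^{-s}$. By \eqref{eq:close}, \eqref{eq:both} and $s-\gamma>1/2$,
\[
\|\chi_Na^{-1}\nabla u\|_{-s}^2\lesssim\|u\|_{-s}^2+\|u\|_{-s}\|1_\Omega N^{-1}a^{-2}\phi_2\|_{-s}\lesssim N^{-2\gamma}.
\]
Finally,
\[
a^{-1}p_r\phi_1-a_2^{-1}p_r\phi_2=a^{-1}p_ru+(a_2/a-1)a_2^{-1}p_r\phi_2 .
\]
Over $\Omega$ the last term has norm $\|\cdot\|_{-s}\lesssim N^{-\gamma}$, again by \eqref{eq:close} and \eqref{eq:both}. The region $\tau>N$ was treated above.

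\smallskip
\noindent\textit{Step 3: The limits.}
If $\lambda>0$, then $\tau(\Re z,\cdot)\asymp\tau(\lambda,\cdot)$ for $z$ near $\lambda$, with constants depending on $\lambda$. If $\lambda=0$, then $\tau(\Re z,\cdot)\le\tau(0,\cdot)$. In both cases $T(z)$ is Cauchy in the asserted norm as $z\to\lambda$. Enlarging $\omega$ if necessary, we may take the limit along $z=\lambda+\ii\mu$, where $a$ and $\tau$ do not vary. Theorem~\ref{thm:lap} and the density of $C_{\mathrm c}^\infty$ in $\cB$ then give the extension $\cB\to\cB^*$.
\end{proof}

\subsubsection{Real spectral parameters}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
Let $\psi\in C_{\mathrm c}^\infty$ and $z=\lambda+\ii\mu$ with $\mu\downarrow0$. Then $R(z)\psi\to R(\lambda+\ii0)\psi$ in $L^2_{\mathrm{loc}}$, and hence in $H^1_{\mathrm{loc}}$ by \eqref{eq:cacc}. Also $b_z\to b_\lambda$ locally uniformly. So \eqref{eq:rad} passes to the limit, and it extends to all $\psi\in\jt^{-\beta}\cB$ by density.
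\end{proof}

\subsubsection{Sommerfeld's uniqueness theorem}

\begin{proof}[Proof of Corollary~\ref{cor:somm}]
Take $\rho>\lambda$. The function $\phi=R(\lambda+\ii0)\psi$ lies in $\cB^*$ and satisfies (i). If $\psi\in C_{\mathrm c}^\infty$, then Corollary~\ref{cor:real} with an exponent in $(\beta,\beta_c)$ gives (ii). The general case follows from Corollary~\ref{cor:real} by density, because $\cB_0^*$ is closed in $\cB^*$.

Conversely, let $u$ be the difference of two functions satisfying (i) and (ii). By \eqref{eq:cutoff},
\[
0=-2\Im\int\chi_N\bar u\,(H-\lambda)u\dd x=\frac1N\int_{N<\tau<2N}a^{-1}\Re(\bar u\,p_ru)\dd x .
\]
Since $\Re b_\lambda=a$, this and (ii) yield
\[
\frac1N\int_{N<\tau<2N}|u|^2\dd x\le\frac1N\int_{N<\tau<2N}|u|\,|a^{-1}(p_r-b_\lambda)u|\dd x\longrightarrow0
\]
as $N\to\infty$. Thus $u\in\cB_0^*$, and $u=0$ by Theorem~\ref{thm:rellich}.
\end{proof}

\begin{thebibliography}{LLST}

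\bibitem[CV]{CV}
F.~Cardoso and G.~Vodev, \emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds.~II}, Ann. Henri Poincar\'e \textbf{3} (2002), 673--691.

\bibitem[D]{D}
K.~Datchev, \emph{Quantitative limiting absorption principle in the semiclassical limit}, Geom. Funct. Anal. \textbf{24} (2014), 740--747.

\bibitem[FS]{FS}
S.~Fournais and E.~Skibsted, \emph{Zero energy asymptotics of the resolvent for a class of slowly decaying potentials}, Math. Z. \textbf{248} (2004), 593--633.

\bibitem[IS]{IS}
K.~Ito and E.~Skibsted, \emph{Radiation condition bounds on manifolds with ends}, J. Funct. Anal. \textbf{278} (2020), 108449.

\bibitem[IT]{IT}
K.~Ito and T.~Tagawa, \emph{Low-energy resolvent estimates for slowly decaying attractive potentials}, arXiv:2601.01102.

\bibitem[K]{K}
T.~Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. \textbf{12} (1959), 403--425.

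\bibitem[LLST]{LLST}
A.~Larra\'in-Hubach, Y.~Li, J.~Shapiro and J.~Tiller, \emph{Resolvent bounds for repulsive potentials}, arXiv:2502.05614.

\bibitem[MU]{MU}
K.~Mochizuki and J.~Uchiyama, \emph{Radiation conditions and spectral theory for 2-body Schr\"odinger operators with ``oscillating'' long-range potentials~I}, J. Math. Kyoto Univ. \textbf{18} (1978), 377--408.

\bibitem[N]{N}
S.~Nakamura, \emph{Low energy asymptotics for Schr\"odinger operators with slowly decreasing potentials}, Comm. Math. Phys. \textbf{161} (1994), 63--76.

\bibitem[PV]{PV}
B.~Perthame and L.~Vega, \emph{Morrey--Campanato estimates for Helmholtz equations}, J. Funct. Anal. \textbf{164} (1999), 340--355.

\bibitem[RT]{RT}
I.~Rodnianski and T.~Tao, \emph{Effective limiting absorption principles, and applications}, Comm. Math. Phys. \textbf{333} (2015), 1--95.

\bibitem[S1]{S1}
E.~Skibsted, \emph{Sommerfeld radiation condition at threshold}, arXiv:1106.4654.

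\bibitem[S2]{S2}
E.~Skibsted, \emph{Renormalized two-body low-energy scattering}, arXiv:1203.6197.

\bibitem[Y]{Y}
D.~R.~Yafaev, \emph{The low energy scattering for slowly decreasing potentials}, Comm. Math. Phys. \textbf{85} (1982), 177--196.

\end{thebibliography}

\end{document}
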